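\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\CAT}{\mathrm{CAT}(0)}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[A short proof of the Tits alternative in type FC]{A short proof of the Tits alternative for Artin groups of type FC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin and Przytycki found a local criterion for a group acting on a finite-dimensional $\CAT$ cube complex to satisfy the strong Tits alternative, and deduced the alternative for Artin groups of type FC. We give short proofs of both results. The criterion is derived from basic properties of halfspaces, without any boundary theory. The proof for Artin groups needs only actions on trees and the linearity of spherical Artin groups.
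\end{abstract}

\maketitle

\section{Introduction}

A group satisfies the \emph{strong Tits alternative} if each of its subgroups, finitely generated or not, is virtually soluble or contains the free group $F_2$. The model case is the theorem of Tits that $\GL_d(k)$ has this property for every field $k$ of characteristic zero \cite[Thm~1]{T}. This note gives simpler proofs of the two main theorems of Martin--Przytycki \cite{MP}, which establish the alternative for certain groups acting on $\CAT$ cube complexes and for Artin groups of type FC.

Throughout, groups act by cubical automorphisms, possibly with inversions, and $\Stab(C)$ is the subgroup mapping a cube $C$ to itself. A group is \emph{locally elliptic} if each of its finitely generated subgroups fixes a point.

\begin{theoremalph}[\cite{MP}]\label{thm:A}
Suppose that $G$ acts on a $\CAT$ cube complex of finite dimension and that the following holds.
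\begin{itemize}
\item[$(*)$] Whenever two cubes $C,C'$ meet, we have $\Stab(C)\cap\Stab(C')=\Stab(D)$ for some cube $D\supseteq C$.
\end{itemize}
If the strong Tits alternative holds for all vertex stabilisers, then it holds for $G$.
\end{theoremalph}

The proof in \cite{MP} has two halves. The first quotes theorems of Fern\'os \cite[Thm~1.1]{F} and Caprace \cite[Thm~B.1]{Cap} on the Roller boundary, which build on the work of Caprace--Sageev \cite{CS} and on Hagen's simplicial boundary. These reduce the problem to locally elliptic subgroups. The second half shows that such subgroups fix a point. It extends $(*)$ to disjoint cubes along normal cube paths, and then studies the posets of cube stabilisers and of fixed-point sets.

We keep this division and prove both halves directly. For the first, the closest earlier argument is the one outlined by Genevois in \cite[\S3]{Gen}; see also Fioravanti \cite{Fio}. Like these authors, we use the flipping and ping-pong of \cite{CS} and homomorphisms to $\mathbb Z$ of the kind found in \cite{Cap}. However, one application of Zorn's lemma and one of Dilworth's theorem replace the whole analysis of the Roller boundary, its components and its point stabilisers. For the second half, we observe that it is enough to apply $(*)$ to maximal invariant cubes.

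We turn to Artin groups. Given a finite set $S$ and labels $m_{st}=m_{ts}\in\{2,3,\ldots,\infty\}$ for distinct $s,t\in S$, the \emph{Artin group} $A_S$ is generated by $S$ subject to the relations
$$\underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}}\qquad\text{for } m_{st}<\infty.$$
It is \emph{spherical} if it becomes finite on imposing $s^2=1$ for all $s\in S$. For $T\subseteq S$ the natural map $A_T\to A_S$ is injective \cite{vdL}, and the conjugates of the subgroups $A_T$ are called \emph{parabolic}. We say that $T$ is \emph{free of infinity} if all labels between its elements are finite, and that $A_S$ has \emph{type FC} if $A_T$ is spherical for every such $T$.

\begin{theoremalph}[\cite{MP}]\label{thm:B}
Every subgroup of an Artin group of type FC is virtually soluble or contains $F_2$.
\end{theoremalph}

Martin--Przytycki obtain this by applying Theorem~\ref{thm:A} to the Deligne cube complex. This requires the theorem of Charney--Davis that the complex is $\CAT$ \cite{CD} and, in order to check $(*)$, the theorem of Cumplido--Gebhardt--Gonz\'alez-Meneses--Wiest on intersections of parabolic subgroups \cite{CGGW}. We need neither result, nor Theorem~\ref{thm:A}. Apart from \cite{vdL}, our only input on Artin groups is that the spherical ones are linear over $\mathbb C$ \cite{CW,Dig}, which \cite{MP} uses as well. The point is that linearity \emph{in a fixed degree} passes to increasing unions, by a classical argument of Mal'cev \cite{Mal}. So there is no need to find a fixed point for a locally elliptic subgroup.

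The description of type FC by iterated amalgams, on which our induction rests, is due to Altobelli \cite{Alt}. A related use of derived length in graphs of groups appears in \cite[Prop~6.18]{FLS}, and Urech \cite{U} used Mal'cev's method for infinitely generated subgroups of the Cremona group.

\section{Reduction to locally elliptic subgroups}\label{sec:cubes}

In this section, $H$ is a group that does not contain $F_2$ and acts on a $\CAT$ cube complex $X$ of dimension $n<\infty$. We give a direct proof of the following known result \cite{CS,Cap,F}.

\begin{prop}\label{prop:reduction}
There is a finite index subgroup $H_0\leq H$ such that $[H_0,H_0]$ is locally elliptic. If $X$ is a tree, then $H_0$ can be chosen of index at most $2$.
\end{prop}

We regard a halfspace $\fh$ as a set of vertices and write $\fh^*$ for its complement. Halfspaces $\fh,\fk$ are \emph{transverse} if each of $\fh,\fh^*$ meets each of $\fk,\fk^*$. We use three standard facts about $X$ (see \cite{Sag} and \cite[Cor~II.2.8]{BH}).
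\begin{itemize}
\item The distance $d(y,z)$ between two vertices in the $1$-skeleton is the number of halfspaces containing $z$ but not $y$.
\item A family of pairwise transverse halfspaces has at most $n$ members.
\item A group with a bounded orbit fixes a point.
\end{itemize}
Fix a base vertex $x$.

\begin{lem}\label{lem:family}
There is an $H$-invariant family $\cU$ of halfspaces that contains at least one of $\fh,\fh^*$ for every $\fh$, and has no three pairwise disjoint members.
\end{lem}

\begin{proof}
By Zorn's lemma, there is a maximal $H$-invariant family $\cM$ of pairwise intersecting halfspaces, possibly empty. Let $\cU$ be the $H$-invariant family of halfspaces that meet every member of $\cM$. Since $\fh$ and $\fh^*$ cannot both contain a member of $\cM$, at least one of them is in $\cU$.

Suppose that $\fa,\fb,\fc\in\cU$ are pairwise disjoint. Then $\fa^*\in\cU$ because it contains $\fb$, and $\fa^*\notin\cM$ because it misses $\fa$. By maximality the orbit of $\fa^*$ cannot be added to $\cM$, so two translates of $\fa^*$ are disjoint. In other words, some $\alpha\in H$ satisfies $\alpha^{\pm1}\fa^*\subseteq\fa$. In the same way we find $\beta,\gamma\in H$ with $\beta^{\pm1}\fb^*\subseteq\fb$ and $\gamma^{\pm1}\fc^*\subseteq\fc$. For $u=\alpha\beta$ we get
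$$u\fb^*\subseteq\fa\subseteq\fb^*\qquad\text{and}\qquad u^{-1}\fa^*\subseteq\fb\subseteq\fa^*.$$
Thus $u^i$ maps the complement of $Y=\fa\cup\fb$ into $Y$ for all $i\neq0$. As $\gamma^{\pm1}Y\subseteq\fc$ lies in that complement, the elements $u$ and $\gamma u\gamma^{-1}$ play ping-pong on the disjoint sets $Y$ and $\gamma Y$. So they generate $F_2$, a contradiction.
\end{proof}

Dilworth's theorem \cite[Thm~1.1]{Dil} states that a poset, finite or infinite, whose antichains have at most $w<\infty$ elements is a union of $w$ chains. It was applied to the halfspaces of an interval in \cite{BCGNW}. We apply it to $\cU$.

\begin{lem}\label{lem:nesting}
There is a finite index subgroup $H_0\leq H$, of index at most $2$ if $X$ is a tree, such that no element of $[H_0,H_0]$ maps a halfspace properly into itself.
\end{lem}

\begin{proof}
For a vertex $y$ and a halfspace $\fh$, let $\delta(y,\fh)<\infty$ be the number of halfspaces containing $\fh$ but not $y$. By a \emph{ray} we mean an infinite sequence $\sigma=(\fh_1\supsetneq\fh_2\supsetneq\cdots)$ in $\cU$. For vertices $y,z$, set
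$$b_\sigma(y,z)=\lim_{i\to\infty}\big(\delta(y,\fh_i)-\delta(z,\fh_i)\big).$$
The difference is eventually constant: only the finitely many halfspaces containing exactly one of $y,z$ contribute to it, and a halfspace containing $\fh_i$ contains all later terms.

We claim that there are only finitely many functions $b_\sigma$. Let $\cU_x$ consist of the members of $\cU$ that omit $x$, ordered by inclusion. Two incomparable members of $\cU_x$ are disjoint or transverse. By Lemma~\ref{lem:family} and Ramsey's theorem, the size of antichains in $\cU_x$ is bounded by some $w$, and for a tree we can take $w=2$. Hence $\cU_x$ is a union of $w$ chains. Those that are infinite are rays, since each member of $\cU_x$ is contained in only finitely many others. Now any ray $\sigma$ eventually lies in $\cU_x$, as only finitely many halfspaces contain $x$ and omit a given vertex of $\fh_1^*$. So $\sigma$ shares an infinite subsequence with one of the $w$ chains, and defines the same function as that chain. This proves the claim.

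The group $H$ permutes these at most $w$ functions, because $b_{g\sigma}(gy,gz)=b_\sigma(y,z)$. Let $H_0$ be the kernel of this permutation action, which has index at most $w!$. For $g,g'\in H_0$ we have
$$b_\sigma(x,gg'x)=b_\sigma(x,gx)+b_\sigma(gx,gg'x)=b_\sigma(x,gx)+b_\sigma(x,g'x).$$
Therefore $b_\sigma(x,gx)=0$ for all rays $\sigma$ and all $g\in[H_0,H_0]$.

Suppose that $g\in H$ satisfies $g\fh\subsetneq\fh$. Replacing $(g,\fh)$ by $(g^{-1},\fh^*)$ if necessary, we can assume that $\fh\in\cU$. Then $\sigma=(g^i\fh)_{i\geq 1}$ is a ray, and for large $i$ we have
$$b_\sigma(x,gx)=\delta(x,g^i\fh)-\delta(x,g^{i-1}\fh)\geq1.$$
Indeed, the first term counts every halfspace counted by the second, and also $g^i\fh$ itself. Thus $g\notin[H_0,H_0]$.
\end{proof}

We finish with a counting argument that goes back to Sageev \cite[Thm~5.1]{Sag}; see also \cite[Prop~B.8]{Cap}.

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
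Take $H_0$ from Lemma~\ref{lem:nesting}, and let $K\leq[H_0,H_0]$ be finitely generated. For $g\in K$, let $\cW(g)$ be the finite set of halfspaces containing $gx$ but not $x$. Since $\cW(gg')\subseteq\cW(g)\cup g\cW(g')$ and $K$ is finitely generated, all these sets lie in the union of a finite number $r$ of $K$-orbits. Two distinct members of $\cW(g)$ in the same orbit are incomparable by Lemma~\ref{lem:nesting}. Both contain $gx$ and omit $x$, so they are transverse. Hence $d(x,gx)=|\cW(g)|\leq nr$ for all $g\in K$, and $K$ fixes a point.
\end{proof}

\section{The local condition}

Property $(*)$ enters only through the following statement.

\begin{prop}\label{prop:local}
If an action of $G$ on a finite-dimensional $\CAT$ cube complex satisfies $(*)$, then every locally elliptic subgroup $N\leq G$ stabilises a cube.
\end{prop}

\begin{proof}
For a finitely generated $K\leq N$, call a cube \emph{$K$-maximal} if it is maximal under inclusion among the $K$-invariant cubes. Every point fixed by $K$ lies in such a cube, since the smallest cube containing it is $K$-invariant.

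We claim that all $K$-maximal cubes have the same stabiliser in $G$. If two of them, $C$ and $C'$, meet, then the cube $D\supseteq C$ given by $(*)$ is $K$-invariant, so $D=C$. Thus $\Stab(C)\subseteq\Stab(C')$, and equality follows by symmetry. In general, the geodesic joining the centres of $C$ and $C'$ is fixed by $K$, so it is covered by a finite sequence of $K$-maximal cubes, each meeting the next. This proves the claim.

Let $m(K)$ be the largest dimension of a $K$-invariant cube, and choose $K$ with $m(K)$ least possible. For any $g\in N$, the group $\langle K,g\rangle$ stabilises a cube of dimension at least $m(K)$, which must be $K$-maximal. So $N$ lies in the common stabiliser of the $K$-maximal cubes.
\end{proof}

Both theorems also need the following standard fact.

\begin{lem}\label{lem:extension}
If $N$ is a virtually soluble normal subgroup of a group $H$ and $H/N$ is soluble, then $H$ is virtually soluble.
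\end{lem}

\begin{proof}
A soluble normal subgroup $R$ of $N$ of least index contains all the others, so it is normal in $H$. The kernel $L$ of the conjugation action of $H$ on the finite group $N/R$ has finite index in $H$. It is soluble, since $R$ is soluble, $(L\cap N)/R$ is abelian, and $L/(L\cap N)$ embeds in $H/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $H\leq G$ does not contain $F_2$, and take $H_0$ from Proposition~\ref{prop:reduction}. By Proposition~\ref{prop:local}, the group $[H_0,H_0]$ stabilises a cube. So it virtually fixes a vertex, and is virtually soluble by hypothesis. By Lemma~\ref{lem:extension}, the group $H_0$ is virtually soluble, and therefore so is $H$.
\end{proof}

\section{Application: Artin groups of type FC}

Write $H^{(i)}$ for the $i$-th derived subgroup of a group $H$. The only geometric fact needed here is the following.

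\begin{lem}\label{lem:tree}
If $H$ acts on a tree without inversions and does not contain $F_2$, then every finitely generated subgroup of $H^{(2)}$ fixes a vertex.
\end{lem}

\begin{proof}
The subgroup $H_0$ of Proposition~\ref{prop:reduction} has index at most $2$, so it contains $H^{(1)}$. Hence $H^{(2)}\leq[H_0,H_0]$.
\end{proof}

\begin{rem}
Lemma~\ref{lem:tree} is classical, so a reader interested only in Theorem~\ref{thm:B} can skip Section~\ref{sec:cubes} and Proposition~\ref{prop:local}. Indeed, such a group $H$ fixes a vertex, preserves a line, or fixes an end \cite{PV}. An invariant line is fixed pointwise by $H^{(2)}$. If an end is fixed, then each element of $H^{(1)}$ fixes pointwise a half-line towards it, and finitely many such half-lines share a vertex.
\end{rem}

\begin{prop}\label{prop:artin}
Let $A_S$ be any Artin group, and suppose that $H\leq A_S$ does not contain $F_2$. Then every finitely generated subgroup $L\leq H^{(2|S|)}$ is conjugate into $A_T$ for some $T\subseteq S$ that is free of infinity.
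\end{prop}

\begin{proof}
We use induction on $|S|$. If $S$ is free of infinity, take $T=S$. Otherwise choose $s,t$ with $m_{st}=\infty$. The presentation, together with the injectivity from \cite{vdL}, gives
$$A_S=A_{S\setminus\{s\}}\ast_{A_{S\setminus\{s,t\}}}A_{S\setminus\{t\}}.$$
We have $L\leq(H^{(2)})^{(2|S|-2)}$, and only finitely many elements of $H^{(2)}$ are needed to write the generators of $L$ as products of iterated commutators. Thus $L\leq K^{(2|S|-2)}$ for some finitely generated $K\leq H^{(2)}$. By Lemma~\ref{lem:tree} applied to the Bass--Serre tree, a conjugate of $K$ lies in $A_{S\setminus\{s\}}$ or in $A_{S\setminus\{t\}}$. The induction hypothesis, applied to this conjugate of $K$, gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $A_S$ have type FC, and suppose that $H\leq A_S$ does not contain $F_2$. The finitely many groups $A_T$ with $T\subseteq S$ free of infinity are spherical, so by \cite{CW,Dig} they all embed in $\GL_d(\mathbb C)$ for a single $d$. Write the countable group $N=H^{(2|S|)}$ as a union of finitely generated subgroups $N_1\leq N_2\leq\cdots$. By Proposition~\ref{prop:artin}, there are embeddings $\rho_i\colon N_i\to\GL_d(\mathbb C)$.

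We now apply Mal'cev's argument. Choose a non-principal ultrafilter $\omega$ on $\mathbb N$, and let $k$ be the ring of complex sequences modulo equality $\omega$-almost everywhere. This is a field of characteristic zero. For $g\in N$, the matrices $\rho_i(g)$ are defined for all large $i$ and determine a matrix $\rho(g)\in\GL_d(k)$. The map $\rho$ is a homomorphism. It is injective, since $\rho(g)=1$ forces $\rho_i(g)=1$ for some $i$. By the theorem of Tits, $N$ is virtually soluble. As $H/N$ is soluble, Lemma~\ref{lem:extension} shows that $H$ is virtually soluble.
\end{proof}

Type FC was used only to obtain the integer $d$. The same proof therefore gives the strong Tits alternative for every Artin group $A_S$ such that $A_T$ is linear over $\mathbb C$ for all $T\subseteq S$ free of infinity.

\end{document}
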